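\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Distal Regularity in Continuous Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Anderson's distal regularity lemma for metric structures. It produces definable or constructible grid partitions of polynomial size, whose defining predicates do not depend on the measure allowed for the exceptional set.

The only result we import is the existence of strong honest definitions. A union bound turns these into a cutting lemma, and one induction on the number of variables turns the cutting lemma into a grid.
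\end{abstract}

\maketitle

\section{Introduction}
This article revisits the main theorem of Anderson's paper \cite{anderson2}, the regularity lemma for distal theories in continuous logic. That theorem divides the domain of a definable predicate $\phi(x_1,\dots,x_n)$ into a grid of size polynomial in $\delta^{-1}$, so that $\phi$ varies by at most $\eps$ on each box, apart from boxes of total measure at most $\delta$.

In classical logic the result is due to Chernikov and Starchenko \cite{distal_reg}, who extended the semialgebraic regularity lemma of Fox, Pach and Suk \cite{fps}. Their proof first finds a single large homogeneous box. From strong honest definitions and the $\eps$-net theorem it derives a cutting lemma, then the strong Erd\H{o}s--Hajnal property in two variables, then a density version, and then a version in $n$ variables. The partition is built by applying this repeatedly to localized measures. Simon \cite{simon_note} gave a shorter argument using ultraproducts of smooth measures. Its compactness step gives no bound on the number of parts, so polynomial size must still be recovered by iteration. Anderson carries out both approaches in continuous logic, after developing the required theory of Keisler measures in NIP metric theories.

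We construct the whole grid directly. The idea is to prove the theorem for a finite set of parameters at once, with a bound polynomial in the size of that set. A cutting then replaces a predicate in $n$ variables by polynomially many instances of one predicate in $n-1$ variables, and the induction closes. This needs no VC theory, Morley products, smooth extensions, weak orthogonality, ultraproducts or localization, and it does not pass through the strong Erd\H{o}s--Hajnal property. No result of \cite{anderson2} is used. Our one input is Fact \ref{fact_shd}, the characterization of distality by strong honest definitions. It makes no reference to measures, and both proofs in \cite{anderson2} also start from it.

Several ingredients are borrowed. The sampling argument is Clarkson's \cite{clarkson}, and is also the sample compression bound of Littlestone and Warmuth \cite{lw}. A finer sampling argument gives sharp distal cuttings in \cite{cgs}. Cuttings and induction on arity are used to find one large box in \cite{fps,distal_reg}. Distal cell decompositions are used to make formulas independent of $\delta$ in \cite[Theorem 4.17]{nip_reg}. Direct constructions of semialgebraic regularity partitions, by polynomial partitioning, appear in \cite{ty}. The closest recent work is that of Tong \cite{tong}, who obtains homogeneous partitions of polynomial size from higher-arity strong honest definitions in classical NIP structures (see also \cite{cw}). Those partitions are grids in two variables, but consist of cylinder intersections in higher arity.

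\subsection*{Overview and Results}
Section \ref{sec_shd} draws two consequences from strong honest definitions. Section \ref{sec_gs} proves a cutting lemma from the definition of generic stability. Section \ref{sec_reg} contains the induction and concludes with \cite[Theorem 5.5]{anderson2}:

\begin{thm}[Theorem \ref{thm_main}]
Let $T$ be distal, let $\phi(x_1,\dots,x_n;y)$ be a definable predicate, and let $\eps>0$. There are a constant $C$ and predicates $\psi_i(x_i;z_i)$, either all definable or all constructible as we prefer, with the following property. Let $M\vDash T$, $b\in M^y$ and $0<\delta\leq 1$, and let $\mu_i\in\mathfrak{M}_{x_i}(M)$ be Keisler measures, generically stable for $i<n$. Then $\prod_i\psi_i(x_i;z_i)$ defines an $(\eps,\delta)$-distal regularity grid partition for $\phi(x_1,\dots,x_n;b)$ of size $O(\delta^{-C})$ (see Definition \ref{defn_partition}).
\end{thm}

The proof shows in addition that a single grid works for all choices of $\mu_n$. We make no attempt to optimize $C$. Smoothness, weak orthogonality and the strong Erd\H{o}s--Hajnal property in distal theories then follow in a few lines (Corollary \ref{cor_consequences}). We do not revisit their converses or the general NIP results of \cite{anderson2}.

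\section{Strong Honest Definitions}\label{sec_shd}
In this section we fix conventions and put distality into the two forms we need. From now on, $T$ is a complete distal metric theory, $\U$ is a monster model, and $M\preceq\U$ is small. See \cite{mtfms} for background.

A \emph{predicate} is a $[0,1]$-valued definable predicate without parameters, that is, a uniform limit of formulas. As in \cite{anderson1,anderson2}, tuples of variables may be countably infinite. We identify a subset of $\U^x$ defined over $M$ with the corresponding subset of the type space $S_x(M)$. To avoid trivial cases, we assume that $0<\eps\leq 1$ and that each tuple of variables ranges over at least two points. (An $x_i$ with only one value can be discarded, and $y$ can be padded with a dummy variable.) The letter $N$ denotes an integer. None of the predicates or constants we construct will depend on $M$.

\begin{fact}[{\cite[Theorem 5.9]{anderson1}, generalizing \cite{cs2}}]\label{fact_shd}
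Let $\phi(x;y)$ be a predicate and let $\eps>0$. There are $k\geq1$ and a formula $\theta(x;z)$, where $z$ consists of $k$ copies of $y$, with the following property. For every finite $B\subseteq M^y$ with $|B|\geq2$ and every $a\in\U^x$, there is $d\in B^k$ such that $\theta(a;d)\leq\eps$ and
$$|\phi(a';b)-\phi(a;b)|\leq\theta(a';d)\qquad\text{for all }a'\in\U^x,\ b\in B.$$
\end{fact}

The strong honest definition of \cite{anderson1} is a predicate $\theta_0$ in countably many copies of $y$ that satisfies this with $\theta_0(a;d)=0$. The form above follows by taking any formula $\theta$ with $\theta_0\leq\theta\leq\theta_0+\eps$.

\begin{defn}
A set $X$ is \emph{$\eps$-homogeneous} for a function $f$ if $|f(a)-f(a')|\leq\eps$ for all $a,a'\in X$. We always test homogeneity on points of $\U$.

For a predicate $\sigma(x;z)$, a \emph{$\sigma$-cover} is given by tuples $d_1,\dots,d_m\in M^z$ such that $\max_j\sigma(a;d_j)=1$ for all $a\in\U^x$. Its \emph{cells} are the open sets $\{\sigma(x;d_j)>0\}$.
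\end{defn}

The first consequence is a form of distal cell decomposition.

\begin{lem}[{Compare \cite[Section 5]{anderson1}}]\label{lem_cover}
Let $\phi_1(x;y),\dots,\phi_r(x;y)$ be predicates and let $\eps>0$. There are a formula $\sigma(x;z)$ and a constant $C$ such that, whenever $N\geq2$ and $B\subseteq M^y$ has at most $N$ elements, there is a $\sigma$-cover with at most $N^C$ cells, each $\eps$-homogeneous for every $\phi_j(x;b)$ with $b\in B$.
\end{lem}
\begin{proof}
Take $k_j$ and $\theta_j(x;z_j)$ from Fact \ref{fact_shd} for $\phi_j$ and $\eps/4$. Let $h:[0,1]\to[0,1]$ be continuous, equal to $1$ on $[0,\eps/4]$ and to $0$ on $[\eps/2,1]$. Put $\sigma=\min_j h(\theta_j(x;z_j))$ and $C=\sum_jk_j$.

We may enlarge $B$ so that $|B|\geq2$. For each $a\in\U^x$, the fact gives $d\in B^C$ such that $\sigma(a;d)=1$ and, on the cell of $d$, each $\phi_j(x;b)$ with $b\in B$ is within $\eps/2$ of $\phi_j(a;b)$. At most $N^C$ tuples $d$ arise, and they give the cover.
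\end{proof}

The second consequence approximates $\phi(x;y)$ by a predicate in $x$, with an error that splits into a term in $x$ and a term in $y$. The construction is a variant of the upper and lower envelopes in \cite[Section 5.2]{anderson2}.

\begin{lem}\label{lem_split}
Let $\phi(x;y)$ be a predicate and let $\eps>0$. There are $k\geq1$ and predicates $\alpha(x;z)$, $\chi(x;z)$, $\theta(y;z)$, where $z$ consists of $k$ copies of $x$, such that:
\begin{enumerate}[(i)]
\item $|\phi(x;y)-\alpha(x;z)|\leq\chi(x;z)+\theta(y;z)$ everywhere.
\item For every finite $A\subseteq M^x$ with $|A|\geq2$ and every $c\in\U^y$, there is $d\in A^k$ such that $\theta(c;d)\leq\eps$ and $\chi(x;d)$ vanishes on $A$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $k$ and $\theta$ from Fact \ref{fact_shd} with the roles of $x$ and $y$ exchanged, and set
\begin{align*}
\alpha(x;z)&=\inf_y\min\bigl(1,\ \phi(x;y)+\theta(y;z)\bigr),\\
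\chi(x;z)&=\sup_y\max\bigl(0,\ |\phi(x;y)-\alpha(x;z)|-\theta(y;z)\bigr).
\end{align*}
Then (i) holds by the definition of $\chi$. For (ii), the fact gives $d\in A^k$ with $\theta(c;d)\leq\eps$ and $|\phi(a;y)-\phi(a;c)|\leq\theta(y;d)$ for all $y$ and all $a\in A$. Hence for $a\in A$ and all $y$,
$$\phi(a;y)-\theta(y;d)\leq\phi(a;c)\leq\alpha(a;d)\leq\phi(a;y)+\theta(y;d),$$
so $\chi(a;d)=0$.
\end{proof}

\section{Generically Stable Measures}\label{sec_gs}
In this section we replace the finite set $A$ in Lemma \ref{lem_split}(ii) by a generically stable measure. We write $\mathfrak{M}_x(M)$ for the space of Keisler measures, meaning regular Borel probability measures on $S_x(M)$.

\begin{defn}[{See \cite{HPS} and \cite[Section 3]{anderson2}}]\label{defn_gs}
A measure in $\mathfrak{M}_x(M)$ is \emph{generically stable} if it extends to some $\mu\in\mathfrak{M}_x(\U)$ with the following two properties.
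\begin{itemize}
\item $\mu$ is \emph{definable} over $M$: for each predicate $\chi(x;z)$, the integral $\int\chi(x;d)\,d\mu$ is a continuous function of $\mathrm{tp}(d/M)$.
\item $\mu$ is \emph{approximately realized} in $M$: it lies in the weak$^*$ closure of the finitely supported probability measures on $M^x$.
\end{itemize}
We use the same letter for the measure and this extension.
\end{defn}

\subsection{Finite Approximation}
Generic stability can also be defined through finite approximation (the conditions fam and fim of \cite{anderson2}), and a reader who uses such a definition can skip the next lemma. We prove it so as not to rely on the equivalence of these definitions. The argument is the standard one for smoothness in distal theories.

\begin{lem}[{Compare \cite[Proposition 9.26]{nip_guide}, \cite[Lemma 5.2]{anderson2}}]\label{lem_fam}
Let $\mu\in\mathfrak{M}_x(M)$ be generically stable, let $\phi(x;y)$ be a predicate, and let $0<\eta\leq1$. There is a finitely supported probability measure $\nu$ on $M^x$ such that
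$$\left|\int\phi(x;c)\,d\mu-\int\phi(x;c)\,d\nu\right|\leq\eta\qquad\text{for all }c\in\U^y.$$
\end{lem}
\begin{proof}
Apply Lemma \ref{lem_split} with $\eps=\eta/8$, and let $L$ be the set of $d\in M^z$ with $\int\chi(x;d)\,d\mu<\eps$. We claim that each $c\in\U^y$ satisfies $\theta(c;d)\leq\eps$ for some $d\in L$.

For each finite $A\subseteq M^x$ with $|A|\geq2$, take $d_A$ from Lemma \ref{lem_split}(ii). Let $d^*$ realize a cluster point in $S_z(M)$ of the net $(\mathrm{tp}(d_A/M))_A$, directed by inclusion. For each $a\in M^x$ we eventually have $\chi(a;d_A)=0$, so $\chi(x;d^*)$ vanishes on $M^x$. Approximate realization gives $\int\chi(x;d^*)\,d\mu=0$. By definability, some $d_A$ lies in $L$, proving the claim.

By compactness, there is a finite $E\subseteq L$ such that the open sets $\{\theta(y;d)<2\eps\}$ for $d\in E$ cover $S_y(M)$. By approximate realization, choose a finitely supported $\nu$ on $M^x$ whose integrals of $\alpha(x;d)$ and $\chi(x;d)$, for $d\in E$, are within $\eps$ of those of $\mu$.

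Given $c$, take $d\in E$ with $\theta(c;d)<2\eps$. By Lemma \ref{lem_split}(i), the integrals of $\phi(x;c)$ and $\alpha(x;d)$ differ by at most $3\eps$ under $\mu$ and by at most $4\eps$ under $\nu$. The total error is at most $3\eps+\eps+4\eps=\eta$.
\end{proof}

\subsection{Cuttings by Sampling}
Each tuple $d$ in Lemma \ref{lem_split}(ii) uses only $k$ points of $A$. When $A$ is a random sample, this allows a union bound to take the place of the $\eps$-net theorem.

\begin{lem}[{Compare \cite[Claim 3.5]{distal_reg}, \cite[Lemma 5.9]{anderson2}}]\label{lem_cutting}
Let $\phi,\eps,k,\chi,\theta$ be as in Lemma \ref{lem_split}. There is $C=C(k,\eps)$ such that for every generically stable $\mu\in\mathfrak{M}_x(M)$ and every $N\geq2$, some $D\subseteq M^z$ with $|D|\leq N^C$ has the following property. For every $c\in\U^y$, there is $d\in D$ with
$$\theta(c;d)\leq\eps\qquad\text{and}\qquad\mu\bigl(\chi(x;d)>\eps\bigr)\leq 1/N.$$
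\end{lem}
\begin{proof}
Let $\eta=\eps/(2N)$, and take $\nu$ from Lemma \ref{lem_fam} for the predicate $\chi(x;z)$ and error $\eta$. Call $d$ \emph{heavy} if $\nu(\chi(x;d)>0)>\eta$.

Let $m\geq\max(N^2,k+2)$. Fix distinct $a_1,a_2\in M^x$, draw $a_3,\dots,a_m$ independently from $\nu$, and put $A=\{a_1,\dots,a_m\}$. For given indices $i_1,\dots,i_k$, at least $m-k-2$ of the draws have other indices, and so are independent of $d=(a_{i_1},\dots,a_{i_k})$. Conditioning on $d$, the probability that $d$ is heavy and $\chi(x;d)$ vanishes on $A$ is at most $(1-\eta)^{m-k-2}$. Since $\eta m\geq\eps\sqrt m/2$, the probability that this happens for some $d\in A^k$ is at most
$$m^k(1-\eta)^{m-k-2}\leq m^ke^{k+2-\eps\sqrt m/2}.$$
This is less than $1$ for all $m\geq m_0$, where $m_0\geq k+2$ depends only on $k$ and $\eps$.

Take $m=\max(m_0,N^2)$, fix a sample for which it does not happen, and let $D=A^k$. Then $|D|\leq(m_0N^2)^k\leq N^C$ for a suitable $C$. Given $c$, the tuple $d\in D$ from Lemma \ref{lem_split}(ii) has $\theta(c;d)\leq\eps$ and is not heavy. Thus $\int\chi(x;d)\,d\nu\leq\eta$, so $\int\chi(x;d)\,d\mu\leq2\eta=\eps/N$. Markov's inequality finishes the proof.
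\end{proof}

\section{Distal Regularity}\label{sec_reg}
In this section we prove regularity for covers, whose cells may overlap, and then pass to partitions.

\subsection{Regular Covers}
Given covers $Q_1,\dots,Q_n$ in the variables $x_1,\dots,x_n$, a \emph{box} is a product $V_1\times\dots\times V_n$ with $V_i$ a cell of $Q_i$. We measure finite unions of boxes with the ordinary product measure $\mu_1\times\dots\times\mu_n$ on $\prod_iS_{x_i}(M)$.

\begin{thm}\label{thm_covers}
Let $\phi(x_1,\dots,x_n;y)$ be a predicate and let $\eps>0$. There are formulas $\sigma_i(x_i;z_i)$ and a constant $C$ with the following property.

Let $N\geq2$, let $B\subseteq M^y$ have at most $N$ elements, and let $\mu_i\in\mathfrak{M}_{x_i}(M)$ be generically stable for $i<n$. Then there are $\sigma_i$-covers $Q_i$ for $1\leq i\leq n$, each with at most $N^C$ cells, such that
$$(\mu_1\times\dots\times\mu_n)(Z)\leq1/N\qquad\text{for every }\mu_n\in\mathfrak{M}_{x_n}(M).$$
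Here the \emph{exceptional set} $Z$ is the union of the boxes that, for some $b\in B$, are not $\eps$-homogeneous for $\phi(x_1,\dots,x_n;b)$.
\end{thm}
\begin{proof}
We induct on $n$. For $n=1$, Lemma \ref{lem_cover} gives a cover with $Z$ empty.

Let $n>1$ and write $x'=(x_2,\dots,x_n)$. As $\eps$ is arbitrary, it is enough to prove the statement with $10\eps$ in the definition of $Z$. Apply Lemma \ref{lem_split} to $\phi$ with its variables divided as $(x_1;x'y)$, to obtain
\begin{equation}\label{eq_split}
|\phi(x_1,x';y)-\alpha(x_1;z)|\leq\chi(x_1;z)+\theta(x',y;z).
\end{equation}
Take $D$ from Lemma \ref{lem_cutting} for $\mu_1$, with $2N^2$ in place of $N$. Put $N'=2N|D|$, which is bounded by a fixed power of $N$. Using $N'$ in place of $N$, choose the covers as follows.
\begin{itemize}
\item By Lemma \ref{lem_cover}, choose $Q_1$ with cells that are $\eps$-homogeneous for $\alpha(x_1;d)$ and $\chi(x_1;d)$ for all $d\in D$.
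\item By induction, choose $Q_2,\dots,Q_n$ for the predicate $\theta$, with parameter variables $(y,z)$, parameter set $B\times D$ and tolerance $\eps$. Their exceptional set $Z'$ has measure at most $1/N'\leq1/(2N)$ for every $\mu_n$.
\end{itemize}
These covers have size polynomial in $N$. The exponent and the defining formulas depend only on $\phi$ and $\eps$.

Fix $a'\in\U^{x'}$ outside $Z'$. We bound the fiber of $Z$ over $a'$. For each $b\in B$, the choice of $D$ gives $d_b\in D$ with
$$\theta(a',b;d_b)\leq\eps\qquad\text{and}\qquad\mu_1\bigl(\chi(x_1;d_b)>\eps\bigr)\leq\frac1{2N^2}.$$
Suppose that $\chi(a_1;d_b)\leq\eps$ for all $b\in B$, and let $V_1\times V'$ be any box containing $(a_1,a')$. Since $a'\notin Z'$, the box $V'$ is $\eps$-homogeneous for each $\theta(x',b;d_b)$. So for each $b\in B$, throughout $V_1\times V'$ we have
$$\theta(x',b;d_b)\leq2\eps,\qquad\chi(x_1;d_b)\leq2\eps,\qquad|\alpha(x_1;d_b)-\alpha(a_1;d_b)|\leq\eps.$$
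By \eqref{eq_split}, $\phi(x_1,x';b)$ stays within $5\eps$ of the constant $\alpha(a_1;d_b)$ on this box. The box is therefore $10\eps$-homogeneous for every $b\in B$, and so $(a_1,a')\notin Z$.

Thus each fiber of $Z$ over a point outside $Z'$ has $\mu_1$-measure at most $|B|/(2N^2)\leq1/(2N)$. By Fubini's theorem, $Z$ has measure at most $1/(2N)+1/(2N)$.
\end{proof}

\subsection{Definable and Constructible Partitions}
It remains to put Theorem \ref{thm_covers} into the language of \cite{anderson2}.

\begin{defn}[{See \cite[Section 4]{anderson2}}]\label{defn_partition}
A \emph{constructible predicate} is the indicator function of a finite Boolean combination of closed subsets of a type space. A definable or constructible predicate $\psi(x;w)$ \emph{defines a partition of unity} $P$ if $P$ is a finite indexed family of instances $\psi(x;d)$, with $d\in M^w$, whose sum is $1$. The \emph{support} of a piece $\pi$ is $\{\pi>0\}$. In the constructible case the supports form an ordinary partition.

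If $\psi_i(x_i;w_i)$ defines $P_i$ for each $i$, then $\prod_i\psi_i$ defines the \emph{grid} whose pieces are the products $\prod_i\pi_i(x_i)$ with $\pi_i\in P_i$. Its \emph{size} is its number of pieces. It is an \emph{$(\eps,\delta)$-distal regularity partition} for $\phi(x_1,\dots,x_n)$ with respect to $\mu_1,\dots,\mu_n$ if
$$\sum\prod_{i=1}^n\int\pi_i\,d\mu_i\leq\delta,$$
where the sum is over the pieces whose support is not $\eps$-homogeneous for $\phi$.
\end{defn}

We turn a cover into a partition in the usual ways, by taking differences or by normalizing. A countable parameter tuple lets one predicate do this for covers of all sizes. For covers of bounded size, and hence for any fixed $\delta$, a finite truncation suffices.

\begin{lem}\label{lem_partition}
For each predicate $\sigma(x;z)$ there is $\psi(x;w)$, either definable or constructible as we prefer, with the following property. For every $\sigma$-cover with $m$ cells, $\psi$ defines a partition of unity with at most $m^2$ pieces, each supported inside a cell.
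\end{lem}
\begin{proof}
We may assume that $\sigma(x;e)$ is identically $0$ for some $e\in M^z$. To arrange this, multiply $\sigma$ by $\min(1,\mathrm{dist}(u,v)/r)$, where $u,v$ are new parameter variables of one sort and $r$ is half the diameter of that sort. All the old instances remain available. Let the cover be given by $d_1,\dots,d_m$, with cells $V_1,\dots,V_m$.

In the constructible case, let $\psi(x;z_0,z_1,\dots)$ be the indicator function of
$$\{\sigma(x;z_0)>0\}\cap\bigcap_{l\geq1}\{\sigma(x;z_l)=0\},$$
the intersection of an open set and a closed set. The parameters $(d_j,d_1,\dots,d_{j-1},e,e,\dots)$ give the sets $V_j\setminus\bigcup_{l<j}V_l$, which form a partition.

In the definable case, let
$$\rho_t(x;z_0,\dots,z_t)=\frac{\sigma(x;z_0)}{\max\bigl(1,\sum_{l=1}^t\sigma(x;z_l)\bigr)},\qquad\psi(x;w_1,w_2,\dots)=\sup_{t\geq1}\frac{\rho_t(x;w_t)}{t},$$
where the $w_t$ are disjoint tuples. The finite maxima converge uniformly, so $\psi$ is definable. Since $\sum_l\sigma(x;d_l)\geq1$, the functions $\pi_j=\rho_m(x;d_j,d_1,\dots,d_m)$ sum to $1$, and $\pi_j$ has support $V_j$. Filling every $w_t$ other than $w_m$ with copies of $e$ exhibits $\pi_j/m$ as an instance of $\psi$. List each of these instances $m$ times.
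\end{proof}

\begin{thm}[{\cite[Theorem 5.5]{anderson2}}]\label{thm_main}
Let $\phi(x_1,\dots,x_n;y)$ be a predicate and let $\eps>0$. There are a constant $C$ and predicates $\psi_i(x_i;w_i)$, either all definable or all constructible as we prefer, with the following property. Let $b\in M^y$ and $0<\delta\leq1$, and let $\mu_i\in\mathfrak{M}_{x_i}(M)$ for $1\leq i\leq n$, with $\mu_i$ generically stable for $i<n$. Then $\prod_i\psi_i$ defines an $(\eps,\delta)$-distal regularity grid partition for $\phi(x_1,\dots,x_n;b)$ of size at most $(3/\delta)^C$. The grid can be chosen independently of $\mu_n$.
\end{thm}
\begin{proof}
Take the formulas $\sigma_i$ and the constant $C_0$ from Theorem \ref{thm_covers}, and take $\psi_i$ from Lemma \ref{lem_partition} for $\sigma_i$. These depend only on $\phi$ and $\eps$.

Apply Theorem \ref{thm_covers} with $B=\{b\}$ and $N=\lceil2/\delta\rceil\leq3/\delta$, and convert each cover into a partition of unity by Lemma \ref{lem_partition}. The resulting grid has size at most $N^{2nC_0}$. The support of each piece lies in a box. If that support is not $\eps$-homogeneous, then neither is the box, so the piece vanishes outside $Z$. As all the pieces sum to $1$, the non-homogeneous ones sum to at most the indicator function of $Z$. Their total integral is therefore at most $1/N\leq\delta$.
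\end{proof}

\subsection{Smoothness and Strong Erd\H{o}s--Hajnal}
We finish by recovering three statements that serve as intermediate steps in the earlier proofs.

\begin{cor}[{See \cite[Theorem 5.1 and Corollary 5.7]{anderson2}}]\label{cor_consequences}
Let $\mu_i\in\mathfrak{M}_{x_i}(M)$ for $1\leq i\leq n$, with $\mu_i$ generically stable for $i<n$. Write $x=(x_1,\dots,x_n)$.
\begin{enumerate}[(i)]
\item For $i<n$, the measure $\mu_i$ is smooth: it has a unique global extension.
\item The $\mu_i$ are weakly orthogonal: at most one $\omega\in\mathfrak{M}_x(M)$ satisfies $\int\prod_if_i(x_i)\,d\omega=\prod_i\int f_i\,d\mu_i$ for all $M$-definable predicates $f_i$.
\item For each $\phi(x;y)$ and $\eps>0$ there are predicates $\psi_i(x_i;w_i)$ and $\gamma>0$, depending only on $\phi$ and $\eps$, with the following property. For each $b\in M^y$ there are $d_i\in M^{w_i}$ such that $\int\psi_i(x_i;d_i)\,d\mu_i\geq\gamma$ for all $i$, and the support of $\prod_i\psi_i(x_i;d_i)$ is $\eps$-homogeneous for $\phi(x;b)$.
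\end{enumerate}
\end{cor}
\begin{proof}
For (i), the last paragraph of the proof of Lemma \ref{lem_fam} applies, for every $\eta$, to any global $\nu$ that agrees with $\mu_i$ over $M$.

For (ii), take a definable grid for $\phi(x;b)$ with $\delta=\eps$. For each nonzero piece $\pi=\prod_i\pi_i$, let $r_\pi$ be a value of $\phi(x;b)$ on its support. Then $\int\phi(x;b)\,d\omega$ is within $2\eps$ of $\sum_\pi r_\pi\prod_i\int\pi_i\,d\mu_i$, which does not depend on $\omega$. As $\eps$ is arbitrary, $\omega$ is determined.

For (iii), take a definable grid with $\delta=1/2$. It has at most $6^C$ pieces, and the homogeneous ones have total integral at least $1/2$. One of them has integral at least $\gamma=6^{-C}/2$, and then so does each of its factors.
\end{proof}

\end{document}
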